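\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\M}{\mathcal M_d}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title{Similarity maps and sharp exponents at summable parameters of the bifurcation locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be the connectedness locus of $f_c(z)=z^d+c$, and let $c_0\in\M$ be any parameter at which the series $\T=\sum_{n\ge0}1/Df_{c_0}^n(c_0)$ converges absolutely. We prove that the natural map $\Upsilon$ from the complement of the Julia set to the complement of $\M$ is conformal at $c_0$, and that $\Upsilon'\to1/\T$ along every external ray landing at $c_0$. Continuity along the ray was known almost everywhere for the harmonic measure. The extension answers a question of Graczyk and \'Swi\k{a}tek.

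At every Collet--Eckmann parameter we compute the exact order of conformality of $\Upsilon$ and the exact exponent of the area of $\M$ in small discs. At typical parameters these are $1+\frac1d$ and $2+\frac2{d-1}$.
\end{abstract}

\section{Introduction}

Near many of its boundary points, the connectedness locus $\M$ of the family $f_c(z)=z^d+c$, $d\ge2$, resembles the corresponding Julia set. The resemblance is carried by a canonical map. For $c_0\in\M$ let $\Psi_{c_0}$ and $\Psi$ be the Riemann maps from $\{|u|>1\}$ onto the complements of the filled Julia set of $f_{c_0}$ and of $\M$, tangent to the identity at $\infty$. Put
\[\Upsilon=\Psi\circ\Psi_{c_0}^{-1}.\]
We call $c_0\in\M$ \emph{summable} if the transversality series
\[\T=\sum_{n\ge0}\bigl(Df_{c_0}^n(c_0)\bigr)^{-1}\]
converges absolutely. In that case $\T\ne0$ by a theorem of Levin \cite{lev}, and the filled Julia set coincides with the Julia set $\J$. We call $c_0$ \emph{Collet--Eckmann} if $|Df^n_{c_0}(c_0)|$ grows exponentially. Almost every $c_0\in\partial\M$ for the harmonic measure is Collet--Eckmann \cite{harm,sm}. Our aim is to describe $\Upsilon$ near a summable $c_0$ with no assumption on the recurrence of the critical point.

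\subsection{Similarity structures}

Write
\[R(z)=\Upsilon(z)-c_0-(z-c_0)/\T,\qquad z\notin\J .\]
Tan Lei \cite{tan} proved the similarity of $\M$ and $\J$ when the critical point is strictly preperiodic. Rivera-Letelier \cite{rl01} proved $R(z)=O(|z-c_0|^{1+1/d})$ at non-recurrent parameters. His preprint \cite{rl00} contains a similarity theorem under a decay of geometry condition, which allows recurrence. Ji and Xie \cite{jx} obtained similarity along a sequence of scales at typical parameters of algebraic families. The starting point of this paper is the following result of Graczyk and \'Swi\k{a}tek.

\begin{fact}[\cite{fine,gs}]\label{fa:gs}
For almost every $c_0\in\partial\M$ with respect to the harmonic measure there is a quasiconformal map of the plane which agrees with $\Upsilon$ near $c_0$ outside a compact set $Z$. It is $(1+\frac\alpha d-\epsilon)$-conformal at $c_0$ for every $\epsilon>0$, where $\alpha=2-\dim_H\J\le1$. Its derivative is continuous along the external ray landing at $c_0$, which avoids $Z$, and equals $1/\T$ at $c_0$.
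\end{fact}

The continuity along the ray is the main theorem of \cite{gs}. We show that summability alone implies it.

\begin{theo}\label{th:main}
Let $c_0$ be summable.
\begin{enumerate}
\item[(i)] $R(z)=o(|z-c_0|)$ as $z\to c_0$ in $\C\setminus\J$.
\item[(ii)] $\Upsilon'(z)\to1/\T$ as $z\to c_0$ along any external ray which lands at $c_0$.
\end{enumerate}
\end{theo}

Part (i) should be compared with \cite{rl00}. Part (ii) does not follow from (i) by Cauchy's estimate, because the ray may pass much closer to $\J$ than to $c_0$.

\paragraph{The exact order of conformality.}
Put $c_n=f_{c_0}^n(c_0)$, $D_n=|Df_{c_0}^n(c_0)|$ and $M_n=D_n/|c_n|$. For a Collet--Eckmann parameter define
\[\kappa=\liminf_{n\to\infty}\frac{\log D_{n+1}}{\log M_n}.\]
Since $D_{n+1}=dM_n|c_n|^d$ and $\log M_n$ is comparable to $n$, we have $0<\kappa\le1$. Moreover $\kappa=1$ exactly when $\log|c_n|=o(n)$. For almost every $c_0$ with respect to the harmonic measure $\frac1n\log D_n\to\log d$ by \cite{lyap}, so typically $\kappa=1$.

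\begin{theo}\label{th:exp}
If $c_0$ is Collet--Eckmann, then
\[\liminf_{z\to c_0,\ z\notin\J}\frac{\log|R(z)|}{\log|z-c_0|}=1+\frac\kappa d .\]
For every $\epsilon>0$, $\Upsilon'(z)=1/\T+O(|z-c_0|^{\kappa-\epsilon})$ along each external ray landing at $c_0$.
\end{theo}

At typical parameters the order of conformality of $\Upsilon$ is therefore exactly $1+\frac1d$. The dimension of $\J$ plays no role, and no set $Z$ has to be removed.

\subsection{Deep points}

Aspenberg, Bylund and Cui \cite{abc} proved that every Collet--Eckmann parameter is a Lebesgue density point of $\C\setminus\M$. At typical parameters, \cite{gs} bounds the area of $\M\cap\D(c_0,r)$ by $r^{2+\alpha/d-\epsilon}$. We find the true exponent.

\begin{theo}\label{th:area}
If $c_0$ is Collet--Eckmann, then
\[\liminf_{r\to0}\frac{\log\area\bigl(\M\cap\D(c_0,r)\bigr)}{\log r}=2+\frac{2\kappa}{d-1}.\]
If $\kappa=1$, the lower limit is a limit.
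\end{theo}

Thus the Mandelbrot set has area $r^{4+o(1)}$ in the disc of radius $r$ about a typical boundary point.

\subsection{Transversality function}

In \cite{gs} the number $|\T|$ is expressed, at typical parameters, as a limit of ratios of lengths of rays. The authors ask whether this formula holds for all Collet--Eckmann parameters, or even for all summable ones. The answer is yes.

\begin{coro}\label{co:length}
Let $c_0$ be summable and let $\gamma$ be an external ray of $\J$ landing at $c_0$. Then the parameter ray $\Gamma=\Upsilon(\gamma)$ lands at $c_0$. The subarcs $\gamma(z)$ and $\Gamma(c)$ which join $z\in\gamma$ and $c\in\Gamma$ to $c_0$ have finite length, and
\[|\T|=\lim_{\Gamma\ni c\to c_0}\frac{\operatorname{length}\gamma(\Upsilon^{-1}(c))}{\operatorname{length}\Gamma(c)} .\]
\end{coro}

\paragraph{Methods and scope.}
We use neither puzzles nor quasiconformal maps. The tools of Section~\ref{s:con} are versions of known ones: the bound periods of Benedicks and Carleson \cite{bc}, Tsujii's distortion sums \cite{ts}, Przytycki's shrinking neighbourhoods \cite{pr} and Rivera-Letelier's backward contraction \cite{rl07}. Corollary~\ref{co:gain} has a real counterpart in \cite{shen}. The main new step is Proposition~\ref{pr:shadow}. It says that a ray which passes close to the critical point cannot move away again by more than an arbitrarily small power of the expansion gained in a bound period. The escape estimate in Section~\ref{ss:deep} is in the spirit of Jones and Makarov \cite{jm}. The discs found in Section~\ref{ss:low} have the size predicted by McMullen's description of small copies of $\M$ \cite{mcm}.

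We do not extend $\Upsilon$ across $\J$, and we do not claim that the exponent along the ray in Theorem~\ref{th:exp} is optimal. The area estimate is proved only for Collet--Eckmann parameters.

\section{Constructions}\label{s:con}

\subsection{Preliminaries}

Fix a summable $c_0$ and write $f=f_{c_0}$ and $A_n=\sum_{j<n}M_j$. Recall that $|c_n|\le2$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants which depend on $c_0$ and on auxiliary constants already fixed. For a set $X$ put $\|X\|=\sup_X|z|$. For an orbit $(z_j)$, let $E_{j,k}$ be the modulus of the derivative of the $(k-j)$-th iterate at $z_j$.

\begin{fact}\label{fa:lc}
The critical point lies in $\J$, the filled Julia set equals $\J$, and $\J$ is locally connected.
\end{fact}

Indeed, $0\in\J$ because $D_n\to\infty$, so there are no attracting or parabolic cycles. Other neutral cycles are excluded by \cite[Corollary 2.2]{grsm}. Summable maps are backward contracting \cite[Theorem A]{rl07}, and a connected Julia set of a backward contracting map without neutral cycles is locally connected \cite{rs}.

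\paragraph{Rays and tails.}
Let $G=\log|\Psi_{c_0}^{-1}|$ and $G_{\M}=\log|\Psi^{-1}|$. A point is \emph{above} $z$ if it lies on the same external ray and its potential is at least that of $z$. The \emph{tail} $\gamma(z)$ is the closed arc of the ray from $z$ to its landing point. We have $f(\gamma(z))=\gamma(f(z))$. By Fact~\ref{fa:lc}, $\diam\gamma(z)\to0$ uniformly as $z$ approaches $\J$. By Koebe's theorem, along a ray at bounded potential,
\begin{equation}\label{e:arc}
|dz|\asymp\dist(z,\J)\,d\log G ,
\end{equation}
and the same holds for $\M$ and $G_{\M}$.

For any $c$, the inverse B\"ottcher map $\Psi_c(u)=u+O(1/u)$ is defined near $\infty$ and satisfies $f_c(\Psi_c(u))=\Psi_c(u^d)$. We continue it along each radius towards the unit circle, stopping if it reaches a point whose orbit contains $0$. Then $\Psi_c(u)$ is holomorphic on an open set of pairs $(c,u)$. By \cite{dh},
\begin{equation}\label{e:dh}
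c=\Psi(u)\iff \Psi_c(u)\text{ is defined and equals }c .
\end{equation}

\paragraph{Comparison of orbits.}
Let $(z_j)$ be an orbit of $f_a$ and $(w_j)$ an orbit of $f_c$. We always write
\[v_j=w_j-z_j,\qquad\lambda=c-a,\qquad P_k=\prod_{j<k}\ \sum_{i=0}^{d-1}w_j^iz_j^{d-1-i}.\]
If $|v_j|\le|z_j|$, the $j$-th factor of $P_k$ is $f'(z_j)(1+O(v_j/z_j))$. Since $v_{j+1}=w_j^d-z_j^d+\lambda$,
\begin{equation}\label{e:two}
\frac{v_k}{P_k}=v_0+\lambda\sum_{i=1}^k\frac1{P_i}.
\end{equation}

\begin{lem}\label{le:dist}
Let $E_{j,k}$ refer to $(z_j)$ and put $\Sigma_k=\sum_{j<k}E_{0,j}/|z_j|$. Suppose that $t\ge|v_0|+|\lambda|\sum_{k=1}^nE_{0,k}^{-1}$ and that $t\Sigma_n$ is smaller than a constant depending only on $d$. Then for $k\le n$,
\[|v_k|\le2tE_{0,k},\qquad Df_c^k(w_0)=Df_a^k(z_0)\bigl(1+O(t\Sigma_k)\bigr).\]
\end{lem}
\begin{proof}
If the first bound holds before time $k$, then $\sum_{j<i}|v_j/z_j|\le2t\Sigma_i$ for $i\le k$. So $P_i$ and $Df_c^i(w_0)$ are both $Df_a^i(z_0)(1+O(t\Sigma_i))$, and \eqref{e:two} gives the first bound at time $k$.
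\end{proof}

\subsection{Bound periods}

Apply Lemma~\ref{le:dist} to the orbit $(c_j)$. It provides a small $\theta>0$ with the following property. If $rA_n\le\theta$ and $w,c\in\cD(c_0,2r)$, then
\begin{equation}\label{e:bind}
\frac{f_c^j(w)}{c_j}=1+O(rM_j)\quad(j<n),\qquad \frac{Df_c^j(w)}{Df^j(c_0)}=1+O(rA_j)\quad(j\le n),
\end{equation}
with errors at most $1/10$. For two such orbits, $P_j/Df^j(c_0)$ obeys the second estimate too. We also require $4^dd\theta\le\min_kD_k$. For $j<n$ we have $D_{j+1}\le d\theta|c_j|^d/r$. Since $D_j\to\infty$ and no $c_j$ vanishes, it follows that
\begin{equation}\label{e:far}
\min_{j<n}|c_j|\ge4r^{1/d},\qquad\text{and}\qquad r^{-1/d}\min_{j<n}|c_j|\to\infty\ \text{ uniformly as }r\to0 .
\end{equation}

Among the $n$ with $rA_n\le\theta$, let $p(r)$ be one for which $D_n$ is largest. Put
\[\Theta(r)=D_{p(r)},\qquad L(s)=s^{d-1}\Theta(s^d),\qquad\psi(s)=sL(s).\]
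So $f^{p(s^d)+1}$ enlarges $\D(0,s)$ by about $L(s)$, to size about $\psi(s)$. The function $\Theta$ is non-increasing, and $\Theta(r),p(r)\to\infty$ as $r\to0$. For bounded $s$ and $r$,
\begin{equation}\label{e:mono}
L(s')\le(s'/s)^{d-1}L(s)\quad(s'\ge s),\qquad\psi(s)\lesssim1,\qquad p(r)\lesssim r^{-1/2}.
\end{equation}
The second bound follows from $D_p\lesssim M_{p-1}$, and the third from $p^2\le\sum_{j<p}D_j\sum_jD_j^{-1}\lesssim A_p$. By dominated convergence,
\[\tau(r):=\sum_{k\le p(r)}\frac{rA_k}{D_k}+\sum_{k>p(r)}\frac1{D_k}\longrightarrow0\qquad(r\to0).\]

\begin{lem}\label{le:bind}
Let $(z_j)$ be an orbit of $f$ and $(w_j)$ an orbit of $f_c$, with $z_0,w_0,c\in\cD(c_0,2r)$. Put $p=p(r)$. Then
\begin{align}
|v_0+(\T-1)\lambda|&\le2|v_p|/\Theta(r)+O(|\lambda|\tau(r)),\label{e:b1}\\
\sum_{j<p}|v_j/z_j|&\lesssim\min\Bigl\{\frac{|v_0|+|\lambda|}r,\ \frac{|v_p|}{r\Theta(r)}+\tau(r)\Bigr\}.\label{e:b2}
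\end{align}
\end{lem}
\begin{proof}
The first estimate is \eqref{e:two} with $k=p$, combined with \eqref{e:bind}. Next, \eqref{e:two} gives both $|v_j|\lesssim D_j(|v_0|+|\lambda|)$ and $|v_j|\lesssim D_j(|v_p|/D_p+r\sum_{j<k\le p}D_k^{-1})$. Divide by $|z_j|\asymp|c_j|$, sum over $j$, and use $A_p\le\theta/r$.
\end{proof}

\subsection{Returns to the critical point}

In this subsection all orbits are orbits of $f$.

\begin{lem}\label{le:pull}
There is an absolute constant $C_0$ with the following property. Let $z_n\in\D(y,r/2)$, and let $\Sigma$ be the sum of $1/D_m$ over those $m$ with $c_m\in\D(y,2r)$. If $|z_j|^d>C_0r\Sigma$ for all $j<n$, then $f^{-n}$ has a univalent branch on $\D(y,r)$ which sends $z_n$ to $z_0$.
\end{lem}
\begin{proof}
Put $\eta_m=1/(\Sigma D_m)$ if $c_m\in\D(y,2r)$, and $\eta_m=0$ otherwise. Let $r_m=r(2-\sum_{i<m}\eta_i)\ge r$. Suppose that $m<n$ and that the branch $g$ of $f^{-m}$ with $g(z_n)=z_{n-m}$ is univalent on $\D(y,r_m)$. If $c_0\in g(\D(y,r_{m+1}))$, then $c_m\in\D(y,r_m-\eta_mr)$, and Koebe's theorem gives
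\[|z_{n-m-1}|^d=|g(z_n)-g(c_m)|\le C_0r/(\eta_mD_m)=C_0r\Sigma .\]
This is excluded, so the next branch is univalent on $\D(y,r_{m+1})$.
\end{proof}

\begin{lem}\label{le:ret}
Consider orbits with $|z_j|\ge s$ for $j<n$.
\begin{enumerate}
\item[(a)] For every $\Lambda$ there is $s_\Lambda>0$ such that $E_{0,n}\ge\Lambda$ whenever $s\le s_\Lambda$, $n\ge1$ and $|z_0|,|z_n|\le2s$.
\item[(b)] There are $C(s),\chi(s)>0$ such that $E_{0,n}\ge C(s)^{-1}e^{\chi(s)n}$. If $s$ is small and $|z_n|\le2s$, then $E_{0,n}\ge be^{\chi(s)n}$, where $b\in(0,1)$ does not depend on $s$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Use Lemma~\ref{le:pull} with $y=0$ and $r=Ks$, where $K\ge5$ is fixed. Since $1/D_m=d|c_m|^{d-1}/D_{m+1}$, we have $r\Sigma\lesssim r^d\sum_{|c_m|<2r}1/D_{m+1}=o(s^d)$. So the branch exists when $s$ is small. Its image omits $0$, and the one-quarter theorem gives $E_{0,n}\ge(K-2)/8$.

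(b) Use Lemma~\ref{le:pull} with $y=z_n$ and $r=s^d/(2C_0\sum_mD_m^{-1})$. If $E_{0,n}\le2$, then $f^n$ is univalent on $\D(z_0,r/8)$. Preimages of $0$ are dense in $\J$, so for large $n$ this forces $\dist(z_0,\J)\ge r/16$. But $|Df^n|\to\infty$ uniformly on the set of such points. Hence $E_{0,n}>2$ for all $n\ge n_0(s)$, which gives the first claim.

Let $s_1$ be given by (a) for $\Lambda=1$, and let $2s\le s_1$. Cut the orbit at its first entry to $\cD(0,s_1)$ and at each later time when $|z_j|$ attains a new minimum. The first piece has derivative at least $1/C(s_1)$. By (a), each of the others has derivative at least $1$. So $E_{0,n}\ge1/C(s_1)$. Together with the first claim this gives the second, after decreasing $\chi(s)$.
\end{proof}

\begin{lem}\label{le:sum}
Let $M=\max_{j\le n}M_j$, $D=\max_{j\le n}D_j$ and $\mu=\min_{j\le n}|c_j|$. Then
\[A_{n+1}\lesssim M\Bigl(1+\log\frac D{\mu M}\Bigr)\le\frac D\mu .\]
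\end{lem}
\begin{proof}
The last inequality holds because $M\le D/\mu$. Let $I=\{j\le n:|c_j|\le s_\Lambda\}$, where $\Lambda=16$. By Lemma~\ref{le:ret}(b), a run of times outside $I$ contributes $O(D_k)=O(M_k)$ to $A_{n+1}$, where $k$ is the next element of $I$, or $k=n$. So it is enough to bound $\sum_IM_j$.

The \emph{parent} of $j\in I$ is the first $k\in(j,n]$ with $|c_k|<|c_j|$. If there is none, $j$ is a \emph{root}. Say that $j$ has class $q$ if $2^{-q-1}<|c_j|\le2^{-q}$. By Lemma~\ref{le:ret}(a), $D_k\ge16D_j$ if $k$ is the parent of $j$. By the same lemma, $D_{j'}\ge16D_j$ if $j<j'$ have the same class and either share a parent or are both roots.

The children of $k$ of class $q$ therefore contribute at most $2^{q+2}D_k/16$. Only classes with $2^{-q}>|c_k|$ occur, so all children of $k$ contribute at most $M_k/2$. Hence $\sum_IM_j$ is at most twice the sum over the roots. The roots of class $q$ contribute at most $4\min(M,2^qD)$, and it remains to sum over $q$ with $2^{-q}\ge\mu$.
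\end{proof}

\begin{coro}\label{co:gain}
$L(s)\to\infty$ as $s\to0$.
\end{coro}
\begin{proof}
Fix $K$, and let $n$ be the first time with $D_n\ge Ks^{1-d}$. For $j<n$ we have $D_{j+1}\le dK(|c_j|/s)^{d-1}$. As in \eqref{e:far}, $\mu=\min_{j<n}|c_j|$ then satisfies $\mu/s\to\infty$. By Lemma~\ref{le:sum}, $s^dA_n\lesssim Ks/\mu\to0$. So $\Theta(s^d)\ge D_n$ for small $s$.
\end{proof}

\subsection{Free times}

Every bounded connected set $X$ with more than one point satisfies
\begin{equation}\label{e:step}
\diam f(X)\ge d\|X\|^{d-1}\diam X\cdot\exp\bigl(-C\diam X/\|X\|\bigr),
\end{equation}
with $C$ depending only on $d$. This is clear when $\diam X/\|X\|$ is small. Otherwise, compare a point of $X$ of nearly maximal modulus with another point of $X$ whose distance from it is a small fixed multiple of $\|X\|$.

Put $X_j=f^j(X)$ and fix a small $s_0$. Define the \emph{free times} $0=m_0<m_1<\cdots$ of $X$ as follows. If $\|X_{m_k}\|>s_0$, let $m_{k+1}=m_k+1$. Otherwise call $m_k$ a \emph{return} and let $m_{k+1}=m_k+1+p(\|X_{m_k}\|^d)$. The remaining times are \emph{bound}. By \eqref{e:bind} and \eqref{e:far},
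\begin{equation}\label{e:bound}
|z|\ge\|X_{m_k}\|\qquad\text{for }z\in X_j,\quad m_k<j<m_{k+1}.
\end{equation}

\begin{lem}\label{le:free}
Given $\Lambda\ge2$, there are $s_0,\epsilon_0,\chi>0$ with the following property. If $\diam X_j\le\epsilon_0$ for $j<n$, and $m_i\le m_k\le n$, then
\[\diam X_{m_k}\gtrsim e^{\chi(k-i)}\Lambda^N\diam X_{m_i},\]
where $N$ is the number of returns among $m_i,\dots,m_{k-1}$.
\end{lem}
\begin{proof}
By \eqref{e:step} and \eqref{e:bind}, a return $m$ together with its bound period multiplies the diameter by at least $L(\|X_m\|)/C$. By Corollary~\ref{co:gain} we can choose $s_0$ so that this exceeds $2\Lambda/b$. Now take $\epsilon_0$ much smaller than $s_0$, and apply \eqref{e:step} and Lemma~\ref{le:ret}(b) with $s=s_0/2$. A run of $l$ free times which are not returns multiplies the diameter by at least $C(s)^{-1}e^{\chi l}$, where $\chi=\min(\chi(s)/2,\log2)$. If the run is followed by a return, the factor is at least $be^{\chi l}$. Only the last run can fail to be followed by a return.
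\end{proof}

\begin{lem}\label{le:weak}
For every $\eta>0$ there is $\epsilon_0>0$ such that, if $\diam X_j\le\epsilon_0$ for $j<n$ and $z\in X$, then
\[\diam X_n\gtrsim|Df^n(z)|\,\diam X\,\bigl(\diam X/\|X_n\|\bigr)^\eta .\]
\end{lem}
\begin{proof}
By \eqref{e:step}, $\diam X_n\ge|Df^n(z)|\diam X\,e^{-C\omega}$, where $\omega=\sum_{j<n}\diam X_j/\|X_j\|$. Take a large $\Lambda$ in Lemma~\ref{le:free}, and let $N$ be the number of returns before time $n$. By \eqref{e:bind}, a return with its bound period contributes at most $3$ to $\omega$. The other free times contribute $O(1)$ in total, because the diameters grow geometrically and stay below $\epsilon_0$. So $\omega\le3N+O(1)$. Apply Lemma~\ref{le:free} up to the last free time $\le n$, and use \eqref{e:bound} if $n$ is bound. This gives $\Lambda^N\lesssim\|X_n\|/\diam X$. It suffices to take $\log\Lambda\ge3C/\eta$.
\end{proof}

\section{Metric estimates}

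\subsection{Shadows of critical discs}

Let $S(\delta)$ be the union of $\cD(0,\delta)$ and of the tails of all its points outside $\J$. Put $\rho(\delta)=\|S(\delta)\|$. The set $S(\delta)$ is connected, $\rho$ is non-decreasing, and $\rho(\delta)\to0$ as $\delta\to0$.

\begin{prop}\label{pr:shadow}
For every $\eta>0$ we have $\rho(\delta)\lesssim\delta L(\delta)^\eta$ for $\delta\le3$. In particular $\rho(\delta)=o(\psi(\delta))$ as $\delta\to0$.
\end{prop}

We may assume that $\eta\le\min(1/10,1/d)$. Put
\[F(\delta)=\frac{\rho(\delta)}\delta\Bigl(\frac{\rho(\delta)}{\psi(\delta)}\Bigr)^\eta,\qquad H(\delta)=\log(2+L(\delta)).\]
To each small $\delta$ we shall assign $\delta'$ with $2\delta\le\delta'\lesssim1$ such that
\begin{equation}\label{e:rec}
H(\delta')\lesssim H(\delta),\qquad F(\delta)^{3/2}\lesssim H(\delta)^2\max(1,F(\delta')).
\end{equation}
Write $\rho,L,H,F$ for the values at $\delta$, and put $N=\rho/\delta$. Then $F=N^{1+\eta}L^{-\eta}\le N^{1+\eta}$. In proving the second part of \eqref{e:rec} we may assume $F\ge1$.

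\paragraph{Step I. The next scale.}
Fix $\theta'\le\theta$, to be chosen small in terms of $\eta$. Let $n$ be the last index with $\delta^dA_n\le\theta'$, and let $m\le n$ maximize $M_m$. Then
\begin{equation}\label{e:Mm}
t:=\delta^dM_m\gtrsim1/H .
\end{equation}
Indeed, if $|c_j|<\delta$ for some $j\le n$, then $t\ge D_{j+1}/d\gtrsim1$. Otherwise Lemma~\ref{le:sum} and $\max_{j\le n}D_j\le\Theta(\delta^d)$ give $\theta'<\delta^dA_{n+1}\lesssim t(1+\log(L/t))$, which implies \eqref{e:Mm}.

Let $B=\cD(0,\delta)$ and $\delta'=\|f^{m+1}(B)\|$. By \eqref{e:bind}, $\delta'\asymp|c_m|+\delta^dD_m\lesssim1$. By \eqref{e:Mm},
\begin{equation}\label{e:dp}
\delta'\lesssim H\delta^dD_m\le H\psi(\delta).
\end{equation}
With \eqref{e:mono} this gives $H(\delta')\lesssim H$. We also have $\delta'\ge|c_m|$ and $\delta'\gtrsim(\delta^dD_m|c_m|^{d-1})^{1/d}\asymp\delta D_{m+1}^{1/d}$. Hence $\delta'\ge2\delta$ when $\delta$ is small.

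\paragraph{Step II. The image of the shadow.}
Let $p=p(\rho^d)$. If $p>m$, then $\rho^dM_m\le\theta$. So $N^d\lesssim H$ by \eqref{e:Mm}, and \eqref{e:rec} follows.

Assume now $p\le m$, and put $S=S(\delta)$. The set $X=f^{p+1}(S)$ contains $c_p$, and $\diam X\ge\psi(\rho)/2$ by \eqref{e:bind}. For $1\le j\le m$ the set $f^j(B)$ meets $\J$ and has diameter $O(\theta')$. The set $f^j(S)$ consists of $f^j(B)$ and the tails of its points. So if $\theta'$ is small, its diameter is at most the $\epsilon_0$ of Lemma~\ref{le:weak}. Finally, $f^{m+1}(S)\subset S(\delta')$. With $\rho'=\rho(\delta')$, Lemma~\ref{le:weak} yields
\[\rho'\gtrsim\frac{D_m}{D_p}\,\psi(\rho)\Bigl(\frac{\psi(\rho)}{\rho'}\Bigr)^\eta=\rho^dD_m\Bigl(\frac{\psi(\rho)}{\rho'}\Bigr)^\eta .\]
Combined with the first inequality of \eqref{e:dp}, this gives
\begin{equation}\label{e:Nd}
N^d\lesssim H\,F(\delta')\bigl(\psi(\delta')/\psi(\rho)\bigr)^\eta .
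\end{equation}

\paragraph{Step III. The recursion.}
If $\delta'\ge\rho$, then \eqref{e:mono} and \eqref{e:dp} give
\[\psi(\delta')/\psi(\rho)\le(\delta'/\rho)^d\lesssim(H\psi(\delta)/\rho)^d .\]
So \eqref{e:Nd} becomes $F^d\lesssim H^2F(\delta')$.

If $\delta'<\rho$, then $\psi(\delta')\le N^d\psi(\delta)$ by \eqref{e:mono}, while $\psi(\rho)\ge\rho$. So \eqref{e:Nd} becomes $FN^{d(1-\eta)-1}\lesssim HF(\delta')$. Here $N^{d(1-\eta)-1}\ge N^{4/5}\ge F^{1/2}$. This proves \eqref{e:rec} in both cases.

\paragraph{Conclusion of the proof.}
Iterate $\delta\mapsto\delta'$ until the scale is no longer small. There $F\lesssim1$. At the $k$-th scale, $H$ has grown by a factor of at most $C^k$. Hence \eqref{e:rec} gives
\[\log F\le O(1)+\sum_{k\ge0}(2/3)^{k+1}\bigl(2\log H+O(k+1)\bigr)=4\log H+O(1).\]
So $N^{1+\eta}\lesssim L^\eta H^4$, and therefore $N\lesssim L^\eta$. For $\delta$ bounded away from $0$ the claim is trivial. \qed

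\subsection{Estimates on the ray}

Fix $s_0,\epsilon_0,\chi$ from Lemma~\ref{le:free} with $\Lambda=2$. Fix also $K\ge1$ and $\eta\in(0,1)$. Let $r$ be small, and let $z\notin\J$ satisfy
\begin{equation}\label{e:tail}
\gamma(z)\subset\cD(c_0,r),\qquad\diam\gamma(z)\ge r/K .
\end{equation}
Write $z_j=f^j(z)$ and $\gamma_j=\gamma(z_j)$, and let $n$ be the first time with $\diam\gamma_n>\epsilon_0$. Let $p=p(r)$, and let $p=m_0<m_1<\cdots$ be the free times of $\gamma_p$, shifted by $p$. Put
\[L=L(r^{1/d}),\qquad t_k=r^{1/d}(e^{\chi k}L)^{1-\eta}.\]

\begin{lem}\label{le:ray}
If $k=0$ or $m_k<n$, then $t_k\lesssim1$ and $|z_j|\gtrsim t_k$ for all $j\ge m_k$. Moreover $G(z_n)\gtrsim1$ and $n\lesssim r^{-1/2}$.
\end{lem}
\begin{proof}
Let $m_k<n$. By \eqref{e:bind} and Lemma~\ref{le:free},
\begin{equation}\label{e:grow}
\diam\gamma_{m_k}\gtrsim e^{\chi k}r^{1/d}L .
\end{equation}
Put $x=\max(1,|z_{m_k}|r^{-1/d})$. By Proposition~\ref{pr:shadow} and \eqref{e:mono}, for any $\eta'>0$,
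\[\diam\gamma_{m_k}\le2\rho(xr^{1/d})\lesssim xr^{1/d}(x^{d-1}L)^{\eta'} .\]
So $x^{1+d\eta'}\gtrsim(e^{\chi k}L)^{1-\eta'}$. In particular $x>1$ for small $r$, and a small $\eta'$ gives $|z_{m_k}|\gtrsim t_k$. Bound times are covered by \eqref{e:bound}.

The tail $\gamma_n$ is not small, so $G(z_n)\gtrsim1$. Hence $|z_j|\gtrsim1$ for $j\ge n$. Also $t_k\lesssim1$, by \eqref{e:grow} if $m_k<n$ and by \eqref{e:mono} if $k=0$. This proves the lower bound on $|z_j|$.

Finally, \eqref{e:mono} and \eqref{e:grow} give $m_0\lesssim r^{-1/2}$ and, for $m_k<n$,
\[m_{k+1}-m_k\lesssim\|\gamma_{m_k}\|^{-d/2}\lesssim e^{-\chi k}r^{-1/2}.\qedhere\]
\end{proof}

\begin{coro}\label{co:avoid}
Fix $K$ and $K'$. If $r$ is small and $z$ satisfies \eqref{e:tail}, then no point above $z$ has an orbit which meets $\cD(0,K'r^{1/d})$.
\end{coro}
\begin{proof}
A point $z'$ above $z$ satisfies \eqref{e:tail} with $r'=r+\diam\gamma(z')$ and $K+1$. Suppose first that $r'$ is below a small constant $r_0$. Then the orbit of $z'$ avoids $\cD(0,K'r'^{1/d})$, by \eqref{e:bind} and \eqref{e:far} before time $p(r')$, and by Lemma~\ref{le:ray} afterwards. If $r'\ge r_0$, then $G(z')$ is bounded below, so the orbit keeps a definite distance from $0$.
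\end{proof}

\begin{coro}\label{co:finite}
If a ray lands at $c_0$, its tails have finite length.
\end{coro}
\begin{proof}
Apply Lemma~\ref{le:ray} with $r=\diam\gamma(z)$. Since $G(z)\gtrsim d^{-n}$, we get $\dist(z,\J)\le r\lesssim|\log G(z)|^{-2}$. Now integrate \eqref{e:arc}.
\end{proof}

\section{Distortion estimates}

In this section $\lambda=c-c_0$, $z_j=\Psi_{c_0}(u^{d^j})$, $w_j=\Psi_c(u^{d^j})$ and $z=z_0$.

\subsection{The main estimate}

\begin{prop}\label{pr:stab}
There is $K_1$ such that the following holds for $c$ close to $c_0$, with $\delta=K_1|\lambda|^{1/d}$.
\begin{enumerate}
\item[(a)] Whenever $\Psi_c(u)$ is defined, $|\Psi_c(u)-z|\lesssim\rho(\delta)$.
\item[(b)] Suppose that no point above $z$ has an orbit which meets $\cD(0,\delta)$. Then $\Psi_c(u)$ is defined, and $|\Psi_c(u)-z|\lesssim|\lambda|(1+\sup_j|z_j|^{1-d})$.
\end{enumerate}
\end{prop}

Let $\lambda\ne0$. Put $\nu=\nu(u)=\sup_j|v_j|$ and $\nu_0=20\rho(\delta)/b$. By Corollary~\ref{co:gain} and Proposition~\ref{pr:shadow}, we can choose $s_0$ so that
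\[L(s)\ge20/b,\qquad\rho(s)/\psi(s)\le b/800\qquad(s\le2s_0).\]
Then take $c$ so close to $c_0$ that $\nu_0$ is much smaller than $s_0$. The function $\nu$ is continuous and tends to $0$ as $u\to\infty$. To prove (a), it is therefore enough to assume that $\nu(xu)\le\nu_0$ for all $x\ge1$ and to deduce that $\nu(u)\le\nu_0/2$.

\paragraph{Step I. Points near $0$.}
Suppose $|z_j|\le s_0$, and put $s=\max(|z_j|,|w_j|,\delta)\le2s_0$. Then $z_{j+1},w_{j+1},c\in\cD(c_0,2s^d)$. By \eqref{e:b1},
\begin{equation}\label{e:power}
|w_j^d-z_j^d|=|v_{j+1}-\lambda|\le C_1|\lambda|+2\nu/\Theta(s^d),
\end{equation}
where $C_1\ge1$ depends only on $c_0$. Set $K_1^d=20C_1$. Since $\nu\le20\rho(s)/b$ and $\Theta(s^d)=\psi(s)/s^d$, the right side is at most $s^d/10$. Consequently
\begin{equation}\label{e:root}
|w_j|\le2\max(|z_j|,\delta),\qquad\text{and}\qquad|(w_j/z_j)^d-1|\le1/9\ \text{ if }|z_j|>\delta .
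\end{equation}

If some point above $z_j$ lies in $\cD(0,\delta)$, then $|z_j|\le\rho(\delta)$, and so $|v_j|\le3\rho(\delta)$.

Otherwise, move $u$ outwards along its radius until $|z_j|=s_0$. There $w_j/z_j$ is close to $1$. By \eqref{e:root} and continuity, $w_j/z_j$ remains the principal root of $(w_j/z_j)^d$ all the way back. Hence $|v_j|\le|w_j^d-z_j^d|\,|z_j|^{1-d}$, and \eqref{e:power} gives
\begin{equation}\label{e:in}
|v_j|\le C_1|\lambda||z_j|^{1-d}+3\nu/L(s)\le C_1|\lambda||z_j|^{1-d}+3b\nu/20 .
\end{equation}
The first term is at most $\delta$. So in both cases $|v_j|\le3\rho(\delta)+3b\nu/20$.

\paragraph{Step II. Other points.}
Suppose $|z_j|>s_0$, and let $k>j$ be the first time with $|z_k|\le s_0$. Before that time the factors in \eqref{e:two} have modulus at least $e^{-\chi(s_0)/2}|f'(z_i)|$, because $\nu_0/s_0$ is small. By Lemma~\ref{le:ret}(b),
\begin{equation}\label{e:out}
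|v_j|\le|v_k|/b+O(|\lambda|).
\end{equation}
If there is no such $k$, the same holds without the first term, since $(v_i)$ is bounded.

\paragraph{Conclusion of the proof.}
The two steps give $\nu\le3\nu_0/10+O(|\lambda|)\le\nu_0/2$, which proves (a). Under the hypothesis of (b), \eqref{e:root} and the bound $\nu\le\nu_0$ give $|w_j|\ge\delta/2$ for all $j$ as long as $\Psi_c$ is continued along the radius down to $u$. So the continuation does not stop before $u$. Moreover \eqref{e:in} applies whenever $|z_j|\le s_0$. With \eqref{e:out} it gives
\[\nu\le3\nu/20+O\bigl(|\lambda|(1+\sup\nolimits_j|z_j|^{1-d})\bigr),\]
which proves (b). \qed

\begin{coro}\label{co:lin}
Fix $\eta\in(0,1)$. Let $z$ and $c$ be close to $c_0$, let $w=\Psi_c(u)$ be defined, and put $r=\max(|z-c_0|,|w-c_0|,|\lambda|)$. Then $r\asymp\max(|z-c_0|,|\lambda|)$ and
\begin{equation}\label{e:lin}
|w-c-(z-c_0)+\T\lambda|\lesssim r\bigl(\tau(r)+L(r^{1/d})^{\eta-1}\bigr)=o(r).
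\end{equation}
\end{coro}
\begin{proof}
By Proposition~\ref{pr:stab}(a), $r$ is small. By the same estimate, Proposition~\ref{pr:shadow} and \eqref{e:mono}, $|v_{p(r)}|\lesssim r^{1/d}L(r^{1/d})^\eta$. Insert this in \eqref{e:b1} and use $\Theta(r)=r^{1/d-1}L(r^{1/d})$. This gives \eqref{e:lin}, which implies the claim about $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{Conformality at $c_0$.}
Let $c\notin\M$ be close to $c_0$, and take $u=\Psi^{-1}(c)$. Then $w_0=c$ by \eqref{e:dh}, and $z=\Upsilon^{-1}(c)$ is close to $c_0$ by Proposition~\ref{pr:stab}(a). Corollary~\ref{co:lin} gives
\begin{equation}\label{e:inv}
|z-c_0-\T(c-c_0)|\lesssim r\bigl(\tau(r)+L(r^{1/d})^{\eta-1}\bigr),\qquad r\asymp|z-c_0|\asymp|c-c_0| .
\end{equation}
To obtain (i), it remains to show that $\Upsilon(z)\to c_0$ as $z\to c_0$.

Put $r=2|z-c_0|$, and let $z'=\Psi_{c_0}(u')$ be the first point above $z$ with $|z'-c_0|=r$. The tail of $z'$ has small diameter $\ell\ge r/2$ and lies in $\cD(c_0,2\ell)$. By Corollary~\ref{co:avoid} and Proposition~\ref{pr:stab}(b), $c\mapsto\Psi_c(u')$ is holomorphic on $\Delta=\cD(c_0,3r/|\T|)$. By \eqref{e:lin} and Rouch\'e's theorem, $\Psi_c(u')-c$ vanishes in $\Delta$. So $\Upsilon(z')\in\Delta$ by \eqref{e:dh}. The arc of the ray from $z'$ to $z$ stays in $\cD(c_0,r)$. By \eqref{e:inv} its image cannot meet $\partial\Delta$. Hence $\Upsilon(z)\in\Delta$, and (i) is proved.

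\paragraph{The derivative on the ray.}
Differentiating \eqref{e:dh} gives $\Psi'(u)(1-\partial_c\Psi_c(u))=\Psi_c'(u)$ at $c=\Psi(u)$. Differentiating the B\"ottcher equation gives $\Psi_c'(u)/\Psi_{c_0}'(u)=\prod_{j\ge0}(z_j/w_j)^{d-1}$. Thus
\begin{equation}\label{e:der}
\Upsilon'(z)=\frac1{1-\partial_c\Psi_c(u)}\prod_{j\ge0}\Bigl(\frac{z_j}{w_j}\Bigr)^{d-1},\qquad c=\Upsilon(z).
\end{equation}

Let $z$ lie on a ray landing at $c_0$, with $\ell=\diam\gamma(z)$ small. Put $\Delta=\cD(c_0,3\ell/|\T|)$. By (i), $|\Upsilon(z)-c_0|\le2\ell/|\T|$. By Corollary~\ref{co:avoid}, Proposition~\ref{pr:stab}(b) applies to all the points $z_j$ and all $c\in\Delta$. By Corollary~\ref{co:lin} there is a constant $K\ge1$ such that, with $r=K\ell$, both $c$ and $w_0$ lie in $\cD(c_0,r)$ for $c\in\Delta$. Now \eqref{e:tail} holds, and we use the notation of Lemma~\ref{le:ray}. Put
\[\varepsilon=\tau(r)+L^{-d(1-\eta)}.\]
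Lemma~\ref{le:ray} and Proposition~\ref{pr:stab}(b) give
\begin{equation}\label{e:vj}
|v_j|\lesssim rt_k^{1-d}\quad(j\ge m_k),\qquad|v_j|\lesssim r\quad(j\ge n),
\end{equation}
whenever $k=0$ or $m_k<n$. In particular $|v_p|/\Theta(r)\lesssim rL^{-d(1-\eta)}$. By \eqref{e:b1}, $\Psi_c(u)=z+(1-\T)\lambda+O(r\varepsilon)$ on $\Delta$. Cauchy's estimate then shows that the denominator in \eqref{e:der} is $\T+O(\varepsilon)$.

For the product we bound $\sum_j|v_j/z_j|$ in three ranges.
\begin{itemize}
\item The times $j<p$ contribute $O(\varepsilon)$, by \eqref{e:b2}.
\item Let $m=m_k<n$. By \eqref{e:vj}, $|v_m/z_m|\lesssim rt_k^{-d}=(e^{\chi k}L)^{-d(1-\eta)}$. Suppose that $m$ is a return, and put $s=\|\gamma_m\|\gtrsim t_k$. Then $|v_m|/s$ and $|\lambda|/s^d$ are $O(rt_k^{-d})$, which is small. So $z_{m+1},w_{m+1},c\in\cD(c_0,2s^d)$. By \eqref{e:b2}, the bound period contributes at most a constant times $(|v_{m+1}|+|\lambda|)/s^d\lesssim rt_k^{-d}$. The sum over $k$ is $O(\varepsilon)$.
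\item The times $j\ge n$ contribute $O(r)$, because $G(z_j)\gtrsim d^{j-n}$. By \eqref{e:mono}, $r\lesssim L^{-d}$.
\end{itemize}
Therefore
\begin{equation}\label{e:rate}
|\Upsilon'(z)-1/\T|\lesssim\tau(r)+L(r^{1/d})^{-d(1-\eta)},\qquad r\asymp\diam\gamma(z).
\end{equation}
This proves (ii). \qed

\paragraph{Proof of Corollary~\ref{co:length}.}
The ray $\Gamma$ lands at $c_0$ by Theorem~\ref{th:main}(i). The arc $\gamma(z)$ has finite length by Corollary~\ref{co:finite}. The length of $\Gamma(\Upsilon(z))$ is $\int_{\gamma(z)}|\Upsilon'|\,|d\zeta|$, so the formula follows from Theorem~\ref{th:main}(ii). \qed

\section{Collet--Eckmann parameters}

From now on $c_0$ is Collet--Eckmann. Put
\[\sigma=1-\frac{1-\kappa}d,\qquad\text{so that}\qquad\sigma+\frac1d=1+\frac\kappa d,\qquad\frac{2d\sigma}{d-1}=2+\frac{2\kappa}{d-1}.\]

\subsection{Uniform expansion}

The definition of $\kappa$ and the identity $D_{j+1}=dM_j|c_j|^d$ give $|c_j|\ge M_j^{\sigma-1-o(1)}$ and $D_j\ge M_j^{\sigma-o(1)}$ as $j\to\infty$. Let $n$ be the last index with $rA_n\le\theta$. Then $n\lesssim\log(1/r)$ and $\max_{j\le n}M_j\ge\theta/((n+1)r)$. Hence, as $r,s\to0$,
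\begin{equation}\label{e:ce}
\Theta(r)\ge r^{-\sigma+o(1)},\qquad L(s)\ge s^{-\kappa+o(1)},\qquad\min_{j<n}|c_j|\ge r^{1-\sigma+o(1)} .
\end{equation}
Fix $\epsilon>0$ so small that $1-\sigma+\epsilon<\frac1d<\frac\sigma{d-1}-\epsilon$, and put
\[s_*=r^{\frac\sigma{d-1}-\epsilon},\qquad s^*=r^{1-\sigma+\epsilon}.\]

\begin{lem}\label{le:ce}
There is $\chi\in(0,1)$ such that the following holds for small $r$, $|c-c_0|\le r$ and $s_*\le s\le2$. Let $(z_j)$ be an orbit of $f_c$ with $|z_j|\ge s$ for $j<n$.
\begin{enumerate}
\item[(a)] $E_{0,n}\gtrsim e^{\chi n}s^{d-1}$.
\item[(b)] If $n\ge1$ and $|z_n|\le s$, then $E_{0,n}\gtrsim e^{\chi n}|z_0|^{-\chi}$ and $\sum_{j<n}E_{0,j}/|z_j|\lesssim E_{0,n}s^{\chi-1}$.
\end{enumerate}
For $c=c_0$ these bounds hold for all $s\in(0,2]$.
\end{lem}
\begin{proof}
Split the orbit into free and bound times as before. A free time $m$ is now a return if $t=|z_m|\le s_0$, and its bound period has length $p=p(r')$, where $r'=\max(t^d,r)$. By \eqref{e:bind}, $E_{m,m+p+1}\gtrsim t^{d-1}\Theta(r')$. By \eqref{e:ce} this is at least $t^{-\kappa+o(1)}$ if $t^d\ge r$. If $t^d<r$, it is at least $r^{-(d-1)\epsilon+o(1)}\ge t^{-\epsilon/2}$, since $t\ge s_*\ge r$. Also $p\lesssim\log(1/t)$. So for small $s_0$ and $\chi$,
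\[E_{m,m+p+1}\ge(4/b)\,t^{-\chi}e^{\chi(p+1)} .\]

Lemma~\ref{le:ret}(b) for $s=3s_0/4$ passes to orbits of $f_c$ outside $\cD(0,s_0)$ when $r$ is small. This is a matter of continuity on segments of bounded length. After decreasing $\chi$, a free run of length $l$ has derivative at least $C^{-1}e^{\chi l}$, and at least $(b/4)e^{\chi l}$ if a return follows it.

Multiplying these bounds gives $E_{0,n}\gtrsim e^{\chi n}|z_0|^{-\chi}$ when $n\ge1$ is free and $z_0$ is bounded. For large $z_0$ the expansion is immediate. If $n$ is bound and $m$ is the last return, then $E_{0,m}\gtrsim e^{\chi m}$ and $E_{m,n}\gtrsim s^{d-1}D_{n-m-1}$. This proves (a), after decreasing $\chi$ once more.

In (b), the time $n$ is free by \eqref{e:far}. This gives the first bound. Applied from time $j$, it gives $E_{j,n}|z_j|\gtrsim e^{\chi(n-j)}s^{1-\chi}$, and the second bound follows. For $c=c_0$, let $r\to0$.
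\end{proof}

\begin{lem}\label{le:tau}
$\tau(r)\le r^{\kappa-o(1)}$.
\end{lem}
\begin{proof}
Let $j<k$, and let $i\in[j,k)$ minimize $|c_i|$. By Lemma~\ref{le:ce}, $M_i\gtrsim M_j$ and $D_k\gtrsim D_{i+1}$. Since $k\lesssim\log A_k$ for large $k$, it follows that $D_k\ge A_k^{\kappa-o(1)}$. So each term of $\tau(r)$ with $k\le p(r)$, or with $rA_k>\theta$, is at most $r^{\kappa-o(1)}$. For the remaining $k$, Lemma~\ref{le:ce}(a) and \eqref{e:ce} give
\[D_k\ge\Theta(r)\,r^{(d-1)(1-\sigma)+o(1)}\ge r^{-\kappa+o(1)} .\]
Finally, the terms with $k\ge C\log(1/r)$ add up to at most $r$ if $C$ is large.
\end{proof}

\paragraph{Upper bounds in Theorem~\ref{th:exp}.}
Insert \eqref{e:ce} and Lemma~\ref{le:tau} in \eqref{e:inv} and \eqref{e:rate}, and let $\eta\to0$. We obtain
\[|R(z)|\le|z-c_0|^{1+\kappa/d-o(1)},\qquad|\Upsilon'(z)-1/\T|\le(\diam\gamma(z))^{\kappa-o(1)},\]
the second on rays landing at $c_0$. Proposition~\ref{pr:shadow} and \eqref{e:mono} give $\rho(\delta)\le\delta^{1-o(1)}$. The tail $\gamma(z)$ is the image of the tail of a preimage of $z$. Hence $\diam\gamma(z)\le2\rho(|z-c_0|^{1/d})^d\le|z-c_0|^{1-o(1)}$, which gives the stated rate on the ray.

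\paragraph{Parameter derivatives.}
Put $\xi_n(c)=f_c^n(c)$, so that $\xi_n'(c)=Df_c^n(c)\sum_{k=0}^n1/Df_c^k(c)$. Suppose that $|c-c_0|\le r$, $n\ge p(r)$ and $|\xi_j(c)|\ge s_*$ for $j<n$. By Lemma~\ref{le:ce}(a), the terms with $k>p(r)$ have total modulus $O(s_*^{1-d}/\Theta(r))=o(1)$. With \eqref{e:bind} this gives, uniformly as $r\to0$,
\begin{equation}\label{e:trans}
\sum_{k\le n}|Df_c^k(c)|^{-1}\lesssim1,\qquad\xi_n'(c)=(\T+o(1))Df_c^n(c).
\end{equation}

\begin{lem}\label{le:disc}
Let $|c-c_0|\le r$ and $s_*\le s\le s^*$. Suppose that $n$ is the first time with $|\xi_n(c)|\le s$, and put $\Lambda=|Df_c^n(c)|$. Then $\Lambda\ge r^{-\sigma+o(1)}$. For all $c',z\in\D(c,s^{1-\chi/2}/\Lambda)$,
\[\xi_n'(c')=(\T+o(1))Df_c^n(c),\qquad|Df_{c'}^n(z)|\le2\Lambda .\]
\end{lem}
\begin{proof}
By \eqref{e:bind} and \eqref{e:ce}, $n\ge p(r)$. Lemma~\ref{le:ce}(b), applied from time $p(r)$, gives $\Lambda\gtrsim\Theta(r)$. Now use Lemma~\ref{le:dist} along the orbit $(\xi_j(c))$. By \eqref{e:trans} we can take $t\asymp s^{1-\chi/2}/\Lambda$, and then $t\Sigma_n\lesssim s^{\chi/2}=o(1)$ by Lemma~\ref{le:ce}(b). So all derivatives up to time $n$ change by a factor $1+o(1)$. The claim follows from \eqref{e:trans}.
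\end{proof}

\subsection{Deep point}\label{ss:deep}

We prove the upper bound on the area in Theorem~\ref{th:area}. Let $q=\lceil C_2\log(1/r)\rceil$, where $C_2$ is a large constant, and let $N=q^5$.

\paragraph{Step I. Orbits which stay away from $0$.}
Let $Y$ be the set of $c\in\M\cap\D(c_0,r)$ with $|\xi_j(c)|>s_*$ for all $j\le N$. We show that $\area Y$ is smaller than any power of $r$.

For bounded $c$ we have $d^nG_{\M}(c)=\log^+|\xi_n(c)|+O(1)$, where $G_{\M}=0$ on $\M$. Fix $C_3$ so that $|\xi_n(c)|\le3$ implies $G_{\M}(c)<C_3d^{-n}$. For $c\in Y$ and $p(r)\le n\le N$, let $r_n(c)$ be the distance from $c$ to $\{G_{\M}\ge C_3d^{-n}\}$, and put $\Lambda_n=|Df_c^n(c)|$. Then
\[s_*^d/\Lambda_n\lesssim r_n(c)\lesssim1/\Lambda_n .\]
The lower bound comes from Lemma~\ref{le:dist}, since $\Sigma_n\lesssim\Lambda_ns_*^{-d}$ by Lemma~\ref{le:ce}(a). The upper bound comes from \eqref{e:trans} and Cauchy's estimate, since $\xi_n$ is bounded on $\D(c,r_n)$. Also $\Lambda_{n+q}\gtrsim e^{\chi q}s_*^{d-1}\Lambda_n$. So if $C_2$ is large, $r_{n+q}\le r_n/2$ whenever $n+q\le N$.

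Thus $\cD(c,r_n/2)$ contains a point of potential $C_3d^{-n-q}$. Follow its external ray upwards until it leaves $\D(c,3r_n/4)$. This arc has length at least $r_n/4$, and $\log G_{\M}$ increases along it by at most $q\log d$. By \eqref{e:arc}, some point of the arc is at distance $\gtrsim r_n/q$ from $\M$. By Harnack's inequality, $\D(c,r_n)$ contains a disc of radius $\asymp r_n/q$ on which $G_{\M}\ge C_3d^{-n-q-1}$.

The sets $\Omega_n=\bigcup_{c\in Y}\D(c,r_n(c))$ decrease with $n$ and contain $Y$. The disc just found misses $\Omega_{n+q+1}$. By Vitali's covering lemma,
\[\area\Omega_{n+q+1}\le\bigl(1-1/(Cq^2)\bigr)\area\Omega_n .\]
This can be applied $\asymp q^4$ times, so $\area Y\lesssim e^{-q^2/C}$.

\paragraph{Step II. Orbits which come close to $0$.}
Choose $\beta\in(1-\chi/2,1)$ and an integer $k_0$, both independent of $r$, such that the scales $\delta_k=s_*^{\beta^k}$ satisfy $\delta_{k_0}=s^*$. Let $W_k$ be the set of $c$ such that $|c-c_0|\le r/2+kr^{1+\epsilon/2}$ and $|\xi_n(c)|\le\delta_k$ for some $n\le N$.

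Let $k<k_0$ and $c\in W_k$. Let $n$ be the first such time, and put $\Lambda=|Df_c^n(c)|$ and $Q=\D(c,\delta_{k+1}/(4|\T|\Lambda))$. By Lemma~\ref{le:disc}, the radius of $Q$ is at most $r^{1+\epsilon/2}$, and $\xi_n'$ is nearly constant on $Q$. So $Q\subset W_{k+1}$, and the part of $Q$ where $|\xi_n|\le\delta_k$ has relative area $O((\delta_k/\delta_{k+1})^2)$. Apply Vitali's lemma for each $n$ separately and sum over $n$. This gives
\[\area W_k\lesssim N(\delta_k/\delta_{k+1})^2\area W_{k+1}.\]
Since $W_{k_0}\subset\D(c_0,r)$ and $N^{k_0}=r^{-o(1)}$,
\[\area W_0\le r^{2-o(1)}(s_*/s^*)^2=r^{\frac{2d\sigma}{d-1}-4\epsilon-o(1)} .\]
Finally, $\M\cap\D(c_0,r/2)\subset Y\cup W_0$, and $\epsilon$ is arbitrary. This proves the upper bound.

\subsection{Lower bounds}\label{ss:low}

\begin{lem}\label{le:pre}
There are points $x\to c_0$ and times $n=n(x)$ such that $f^n(x)=0$ and $|Df^n(x)|\le|x-c_0|^{-\sigma-o(1)}$. If $\kappa=1$, then for every small $r$ there is such an $x\in\D(c_0,r)$ with $|Df^n(x)|\le r^{-1-o(1)}$.
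\end{lem}
\begin{proof}
Suppose $\kappa=1$, and put $p=p(r)$. For $j\lesssim\log(1/r)$ we have $|c_j|\ge r^{o(1)}$. By \eqref{e:ce} and Lemma~\ref{le:ce}(a), $rD_{p+k}\to\infty$ for a suitable $k=o(\log(1/r))$. By Landau's theorem, $f^{p+k}$ cannot omit both $0$ and $c_0$ on $\D(c_0,r)$. So $f^n(x)=0$ for some $x\in\D(c_0,r)$ and some $n\le p+k$. By \eqref{e:bind} and \eqref{e:mono}, $|Df^n(x)|\lesssim\Theta(r)C^k\le r^{-1-o(1)}$.

Suppose $\kappa<1$, and take times $m\to\infty$ which realize the lower limit defining $\kappa$. Then $c_m\to0$. Let $n\le m$ minimize $|c_n|$. We have $|c_n|\le|c_m|$, and $D_{n+1}\lesssim D_{m+1}$ by Lemma~\ref{le:ce}(a). Since $M_j=D_{j+1}/(d|c_j|^d)$, the times $n$ realize the lower limit as well. So $D_n=M_n^{\sigma+o(1)}$. By Lemma~\ref{le:ce}(b), $A_n=o(M_n)$. By Lemma~\ref{le:dist}, $Df^n$ is nearly constant on $\D(c_0,2/M_n)$. Hence $f^n$ has a zero $x$ with $|x-c_0|\asymp1/M_n$ and $|Df^n(x)|\asymp D_n$.
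\end{proof}

Take such a point $x$, and put $r=|x-c_0|$, $\Lambda=|Df^n(x)|$ and $x_j=f^j(x)$. By \eqref{e:bind}, $n\ge p=p(r)$. Lemma~\ref{le:ce}(b) gives $\Lambda\gtrsim e^{\chi n}$ and $\Lambda\gtrsim\Theta(r)$. If $j\in[p,n)$ minimizes $|x_j|$, it also gives $\Lambda\gtrsim\Theta(r)|x_j|^{-\chi}$. With \eqref{e:ce} we conclude that
\begin{equation}\label{e:x}
\Lambda=r^{-\sigma+o(1)},\qquad n\lesssim\log(1/r),\qquad\min_{j<n}|x_j|\ge r^{1-\sigma+o(1)} .
\end{equation}
Put $h=r^{1/d}/\Lambda=r^{1+\kappa/d+o(1)}$. By Lemmas~\ref{le:dist} and~\ref{le:ce}(b), $Df^n$ is nearly constant on $\D(x,h)$, and
\begin{equation}\label{e:follow}
f^j(z)/x_j=1+O(r^{\kappa/d-o(1)})\qquad(z\in\D(x,h),\ j<n).
\end{equation}

\paragraph{Sharpness in Theorem~\ref{th:exp}.}
Fix a small $\eta>0$. On a ray landing at $c_0$, choose $y=\Psi_{c_0}(u^*)$ with $\diam\gamma(y)=\eta^dr$. The preimages of $y$ lie in $\cD(0,\eta r^{1/d})$. Pulling back two of them gives distinct points $z,z'\in\D(x,2\eta h)$ with $f^{n+1}(z)=f^{n+1}(z')=y$. By Theorem~\ref{th:main}, the distinct parameters $a=\Upsilon(z)$ and $a'=\Upsilon(z')$ lie in $\D(c_0,Kr)$, where $K=2/|\T|$.

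By Corollary~\ref{co:avoid} and Proposition~\ref{pr:stab}(b), $g(c)=\Psi_c(u^*)-c$ is holomorphic on $\D(c_0,2Kr)$. By \eqref{e:lin}, $g(c)=y-c_0-\T(c-c_0)+o(r)$ there. So $g'$ is bounded on $\D(c_0,3Kr/2)$, and $|g(a)|\asymp r$. By \eqref{e:dh} and the B\"ottcher equation, both $a$ and $a'$ solve
\begin{equation}\label{e:eq}
\xi_n(c)^d=g(c).
\end{equation}
In particular $s:=|\xi_n(a)|\asymp r^{1/d}$, with constants independent of $\eta$.

Proposition~\ref{pr:stab}(a) gives $|\xi_j(a)-f^j(z)|\le r^{1/d-o(1)}$ for all $j$. By \eqref{e:x} and \eqref{e:follow}, $\xi_j(a)/x_j=1+O(r^{\kappa/d-o(1)})$ for $j<n$. Hence $|Df_a^n(a)|=(1+o(1))\Lambda$, and $n$ is the first time with $|\xi_n(a)|\le s$. So Lemma~\ref{le:disc} applies to $a$, with $Kr$ in place of $r$, and the radius of its disc is much larger than $h$.

It follows that there is $\eta_1>0$, independent of $\eta$, such that $(\xi_n^d)'$ is within $10\%$ of its value at $a$ throughout $\D(a,\eta_1h)$. That value has modulus $\asymp r^{1-1/d}\Lambda\to\infty$, while $g'$ is bounded. So $\xi_n^d-g$ is injective on this disc, and \eqref{e:eq} forces $|a-a'|\ge\eta_1h$. On the other hand $|z-z'|\le4\eta h$. For $\eta\le\eta_1|\T|/8$ we obtain
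\[|R(z)-R(z')|\ge\eta_1h/2=r^{1+\kappa/d+o(1)} .\]
Since $|z-c_0|\asymp|z'-c_0|\asymp r$, this completes the proof of Theorem~\ref{th:exp}. \qed

\paragraph{Sharpness in Theorem~\ref{th:area}.}
By the same application of Lemma~\ref{le:disc}, $\xi_n$ has a zero $a_*$ with $|a_*-a|\lesssim h$. Put $t=\eta_2\Lambda^{-d/(d-1)}$, where $\eta_2$ is a small constant. By \eqref{e:x}, $t=o(h)$. If $|c-a_*|\le t$ and $|\zeta|\le t^{1/d}$, then Lemma~\ref{le:disc} gives
\[|f_c^{n+1}(\zeta)|\le|\xi_n(c)|+3\Lambda t\lesssim\Lambda t=\eta_2^{1-1/d}t^{1/d}.\]
So for small $\eta_2$, $f_c^{n+1}$ maps $\cD(0,t^{1/d})$ into itself, and $c\in\M$. Hence
\[\area\bigl(\M\cap\D(c_0,2Kr)\bigr)\ge\pi t^2=r^{\frac{2d\sigma}{d-1}+o(1)} .\]
If $\kappa=1$, the second part of Lemma~\ref{le:pre} provides this bound at every small scale. This completes the proof of Theorem~\ref{th:area}. \qed

\begin{thebibliography}{99}
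\bibitem{abc} M. Aspenberg, M. Bylund, W. Cui, \emph{Collet--Eckmann maps in the unicritical family}, arXiv:2402.19256.
\bibitem{bc} M. Benedicks, L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. 122 (1985).
\bibitem{dh} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--85.
\bibitem{grsm} J. Graczyk, S. Smirnov, \emph{Non-uniform hyperbolicity in complex dynamics}, Invent. Math. 175 (2009).
\bibitem{harm} J. Graczyk, G. \'Swi\k{a}tek, \emph{Harmonic measure and expansion on the boundary of the connectedness locus}, Invent. Math. 142 (2000).
\bibitem{lyap} J. Graczyk, G. \'Swi\k{a}tek, \emph{Lyapunov exponent and harmonic measure on the boundary of the connectedness locus}, Int. Math. Res. Not. (2015).
\bibitem{fine} J. Graczyk, G. \'Swi\k{a}tek, \emph{Fine structure of connectedness loci}, Math. Ann. 369 (2017).
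\bibitem{gs} J. Graczyk, G. \'Swi\k{a}tek, \emph{Analytic structures and harmonic measure at bifurcation locus}, arXiv:1904.09434.
\bibitem{jx} Z. Ji, J. Xie, \emph{DAO for curves}, arXiv:2302.02583.
\bibitem{jm} P. Jones, N. Makarov, \emph{Density properties of harmonic measure}, Ann. of Math. 142 (1995).
\bibitem{lev} G. Levin, \emph{On an analytic approach to the Fatou conjecture}, Fund. Math. 171 (2002).
\bibitem{mcm} C. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000.
\bibitem{pr} F. Przytycki, \emph{Iterations of holomorphic Collet--Eckmann maps: conformal and invariant measures}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{rl00} J. Rivera-Letelier, \emph{Rational maps with decay of geometry: rigidity, Thurston's algorithm and local connectivity}, Stony Brook IMS preprint 2000/9.
\bibitem{rl01} J. Rivera-Letelier, \emph{On the continuity of Hausdorff dimension of Julia sets and similarity between the Mandelbrot set and Julia sets}, Fund. Math. 170 (2001).
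\bibitem{rl07} J. Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a no-growth condition}, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{rs} J. Rivera-Letelier, W. Shen, \emph{Statistical properties of one-dimensional maps under weak hyperbolicity assumptions}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem{shen} W. Shen, \emph{On stochastic stability of non-uniformly expanding interval maps}, Proc. London Math. Soc. 107 (2013).
\bibitem{sm} S. Smirnov, \emph{Symbolic dynamics and Collet--Eckmann conditions}, Int. Math. Res. Not. (2000).
\bibitem{tan} Tan Lei, \emph{Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. 134 (1990).
\bibitem{ts} M. Tsujii, \emph{Positive Lyapunov exponents in families of one dimensional dynamical systems}, Invent. Math. 111 (1993).
\end{thebibliography}

\end{document}
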